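\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\eps{\varepsilon}
\newcommand\cW{\mathcal W}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\dcut{\delta_{\square}}
\newcommand\dbar{\bar\delta_{\square}}
\newcommand\nm[1]{\|#1\|}
\newcommand\one{\boldsymbol 1}
\newcommand\inj{\operatorname{inj}}
\newcommand\fr{\operatorname{fr}}
\newcommand\edit{\operatorname{edit}}

\title{Hyperfinite graphons and the inverse counting lemma at every density}
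\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subgraph densities determine a dense graph in the cut metric, and they
determine a hyperfinite graph of bounded degree up to few edges. We show that
these facts are the two ends of one theorem, valid at every density, and that
this theorem has a converse.

We work with graphons on $\sigma$-finite measure spaces with bounded degree
function, and measure errors per edge. A set of such graphons satisfies an
inverse counting lemma if and only if it is hyperfinite, and if and only if it
is totally bounded in a cut metric per edge. Barring a degenerate case,
this is also equivalent to left convergence implying right convergence for all
subgraphons.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical settings in which the local statistics of a large graph
determine its global structure. For dense graphs, convergence of subgraph
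densities (left convergence) is equivalent to convergence in the cut metric,
and it implies convergence of ground state energies such as the maximum cut
(right convergence); see \cite{LSz,BCLSV1,BCLSV2,Lovasz}. The hard half of the
equivalence is the \emph{inverse counting lemma}.

For graphs of bounded degree all this fails in general. A random regular graph
and a random bipartite regular graph look alike locally, but have different
maximum cuts. It is restored for \emph{hyperfinite} graphs, which fall into
pieces of bounded size when few edges are deleted. Schramm \cite{Schramm} showed
that local statistics detect hyperfiniteness, and Newman and Sohler \cite{NS}
that they determine a hyperfinite graph up to few edges; see also
\cite{Elek,HLS}.

Graphons on $\sigma$-finite measure spaces were introduced by Veitch and Roy
\cite{VR} and by Borgs, Chayes, Cohn and Holden \cite{BCCH} in order to treat
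sparse graphs. Janson \cite{Janson} characterised equivalent graphons and
totally bounded sets in this setting. He also called for a study of other modes
of convergence, noting that they need not agree once compactness is lost
\cite[Remark 1.1]{Janson}. Borgs, Chayes, Cohn and Lov\'asz \cite{BCCL} related
subgraph densities to convergence of samples. However, a sequence converging in
the stretched cut metric of \cite{BCCH} has nearly all of its $m$ edges in one
dense core on $O(\sqrt m)$ vertices. A graph whose degrees are $o(\sqrt m)$, for
example a typical geometric graph, has no such core.

Frenkel \cite{Frenkel} defined left convergence for graphs with an arbitrary
degree bound $d$, in a way that includes both classical cases. He proved that
spectra and several graph polynomials behave well under it. We know of no
earlier inverse counting lemma between the two extremes, that is, when both $d$
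and $m/d^2$ tend to infinity. (The theories of \cite{BR,BCCZ} normalise
differently and concern graphs without dense spots.)

Here we determine exactly when such a lemma holds. Roughly speaking, a class of
graphs is hyperfinite if deleting a small fraction of the edges leaves
components with $O(d)$ vertices. Our main result, Theorem~\ref{Tmain}, says that
the following are equivalent: hyperfiniteness; total boundedness in a cut metric
per edge; the inverse counting lemma; and the statement that subgraph densities
determine the ground state energies of all subgraphons. The last condition needs
a mild proviso on small degrees. Nothing is assumed about the growth of $d$.

Sections \ref{Sdef}--\ref{Sprel} contain definitions and preliminaries.
Section~\ref{Sinv} proves the inverse counting lemma, and shows that subgraph
densities detect hyperfiniteness at every density (Theorem~\ref{Tinv}).
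Section~\ref{Smain} gives the characterisation, some consequences and some
counter examples. Section~\ref{Sgap} proves the converse direction
(Theorem~\ref{Tgap}): a non-hyperfinite set contains pairs of subgraphons with
asymptotically the same densities but different energies.

\begin{remark}
Theorem~\ref{Tinv} uses the theorem of Newman and Sohler, applied to Poisson
samples, so it does not give a new proof for bounded degrees. Case 3 in
Section~\ref{Sgap} adapts known ideas: the isoperimetric criterion of
Kaimanovich \cite{Kaimanovich}, and the thinning of a high power of a
non-amenable graph, as in \cite{PSN,GL}. Comparing a satisfiable system of
equations with a random one that looks the same locally is a standard device
for lower bounds, see \cite{BOT}. As far as we know, Theorem~\ref{Tgap} is new
also for bounded degrees.
\end{remark}

\section{Definitions and notation}\label{Sdef}

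\subsection{Graphons}
A \emph{graphon} is a symmetric integrable function $W$ on $S\times S$, where
$(S,\mu)$ is a $\sigma$-finite measure space. We write $\nm W$ for its $L^1$
norm and $D(x)=D_W(x):=\int W(x,y)\,d\mu(y)$ for its degree function. Let
\[
\cW:=\{W:\ 0\le W\le1,\ D_W\le 1,\ \nm W>0\}.
\]
The norms $\nm W$ may be arbitrarily large, and this is the case of main
interest.

The cut norm is $\nm K_\square:=\sup_{A,B}|\int_{A\times B}K|$. Thus
$|\iint K(x,y)f(x)g(y)|\le4\nm K_\square$ if $|f|,|g|\le1$. The cut distance
$\dcut(W,W')$ is the infimum of $\nm{W-W'}_\square$ over couplings of trivial
extensions (extensions by zero) of the two graphons \cite{BCCH}. We write
$W\cong W'$ if $\dcut(W,W')=0$. By \cite[Theorem 5.6]{Janson}, this equivalence
is generated by trivial extensions and by pull-backs along measure-preserving
maps. In particular we may replace $S$ by the atomless space $S\times[0,1]$.

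A graphon $Y\in\cW$ is a \emph{subgraphon} of $W$ if $Y\le\widetilde W$ for some
$\widetilde W\cong W$. The disjoint union of $m$ copies of $W$ is denoted by
$W^{\oplus m}$. Note that $\dcut$ is subadditive over disjoint unions.

\subsection{Densities and energies}
Let $\cF$ be the set of connected simple graphs with at least one edge, and
$\cF_k$ the set of those with at most $k$ vertices. Define
\[
\hom(F,W):=\int_{S^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v),
\qquad
\tau(F,W):=\frac{\hom(F,W)}{\nm W}.
\]
For $W\in\cW$, we may bound such an integral by dropping edges and integrating
out leaves. Hence $\hom(F,W)\le\hom(F',W)$ if $F'\subseteq F$ both lie in $\cF$.
In particular, $0\le\tau(F,W)\le1$.

A \emph{model} with $q$ states consists of a symmetric real $q\times q$ matrix
$J$ and a vector $h\in[0,\infty)^q$ with at least one zero entry. Its
\emph{ground state energy} is
\[
\cE(W):=\sup_f\Bigl(\sum_{i,j}J_{ij}\iint f_i(x)f_j(y)W(x,y)
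-\sum_ih_i\int f_i\Bigr),
\]
where $f_1,\dots,f_q\ge0$ are measurable with sum 1. Up to sign and
normalisation, this is the energy with a magnetic field of \cite{BCLSV2}. It is
additive over disjoint unions, and invariant under trivial extensions and (by
conditional expectation) pull-backs. Hence
\begin{equation}\label{lip}
|\cE(W)-\cE(W')|\le q^2\max_{i,j}|J_{ij}|\;\dcut(W,W').
\end{equation}

\subsection{Hyperfiniteness}
\begin{definition}
A graphon $W\in\cW$ is \emph{$(\eps,M)$-hyperfinite} if there are finitely many
measurable $p_i:S\to[0,1]$ with $\sum_ip_i\le1$ such that
\[
\int p_i\le M,\qquad \sum_i\int p_i\le M\nm W,
\]
and
\[
\iint W(x,y)\Bigl(1-\sum_ip_i(x)p_i(y)\Bigr)\le\eps\nm W .
\]
A set or sequence in $\cW$ is \emph{hyperfinite} if for every $\eps>0$ there is
$M$ such that all its members are $(\eps,M)$-hyperfinite.
\end{definition}

The definition is invariant under trivial extensions and pull-backs, and thus
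under $\cong$. On $S\times[0,1]$ we may take the $p_i$ to be indicators of
disjoint sets $U_i$. We call the last integral the \emph{uncovered mass}. By
integrability, every finite subset of $\cW$ is hyperfinite. A hyperfinite set
with bounded norms has uniformly regular tails in the sense of
\cite{BCCH,Janson}, since $\bigcup_iU_i$ then has bounded measure.

A set $\cA\subseteq\cW$ \emph{has no dust} if
\[
\sup_{W\in\cA}\nm W^{-1}\int_{D<\theta}D\,d\mu\to0
\qquad\text{as $\theta\to0$}.
\]
For an $(\eps,M)$-hyperfinite graphon this ratio is at most $\theta M+\eps$, so
hyperfinite sets have no dust. They also have norms bounded below, since
$(1-\eps)\nm W\le(M\nm W)^2$.

\subsection{The cut metric per edge}
Following the idea of Elek's geometric distance for bounded degree graphs
\cite{Elek2}, we compare graphons of different sizes through their multiples:
\[
\dbar(W,W'):=\limsup_{L\to\infty}\frac1L\,
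\dcut\bigl(W^{\oplus\lfloor L/\nm W\rfloor},
(W')^{\oplus\lfloor L/\nm{W'}\rfloor}\bigr).
\]
This is a pseudo-metric on $\cW$, because $\dcut$ is.

\section{Graphons and graphs}

\subsection{Graphs as graphons}\label{SSgraphs}
For a finite graph $G$ and $d>0$, let $W_{G,d}$ be the adjacency matrix of $G$,
each vertex having measure $1/d$. If $G$ has an edge and all degrees are at most
$d$, then $W_{G,d}\in\cW$, $\nm{W_{G,d}}=2e(G)/d^2$, and
\[
\tau(F,W_{G,d})=\frac{\hom(F,G)}{2e(G)\,d^{v(F)-2}}.
\]
Consider pairs $(G,d)$ with $e(G)\ge c\,v(G)d$ for a fixed $c>0$. Then $\tau$ is
Frenkel's density of $F$ divided by that of an edge. The choice $d=v(G)$ gives
dense graphs, and constant $d$ gives bounded degrees.

Such a family is hyperfinite if and only if, for every $\eps$, one can delete
$\eps e(G)$ edges so that all components have $O_\eps(d)$ vertices. Indeed, given
the $p_i$, put each vertex $x$ independently in class $i$ with probability
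$p_i(x)$. The class of $x$ has more than $(Md+1)/\eps$ vertices with probability
at most $\eps$. The other direction is clear.

\subsection{Random graphs defined by graphons}
Let $W\in\cW$ and $t\ge1$. Take a Poisson process on $S$ with intensity $t\mu$,
join each pair of points $x,y$ independently with probability $W(x,y)$, and
discard isolated vertices. This gives the a.s.\ finite graph $G_t(W)$ of
\cite{VR,BCCH}. Let $\inj$ count injective homomorphisms. For $F\in\cF$, the
Mecke formula gives
\begin{equation}\label{mom}
\begin{gathered}
\E\inj(F,G_t(W))=t^{v(F)}\hom(F,W),\\
\operatorname{Var}\inj(F,G_t(W))\le C_Ft^{2v(F)-1}\nm W .
\end{gathered}
\end{equation}
For the variance, note that only overlapping pairs of copies contribute, and
their union lies in $\cF_{2v(F)-1}$.

Let $\edit(G,G')$ be the least number of edges that must be changed to make $G$
and $G'$ isomorphic, after adding isolated vertices. Then
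\begin{equation}\label{edit}
\dcut(W_{G,t},W_{G',t})\le2t^{-2}\edit(G,G').
\end{equation}

\section{Preliminaries}\label{Sprel}

Versions of the first two lemmas appear in \cite{BCCH,BCCL}. We need a counting
lemma whose constant is independent of $\nm W$.

\begin{lemma}\label{Lcount}
If $W,W'\in\cW$ and $F\in\cF$, then
\[
|\hom(F,W)-\hom(F,W')|\le8e(F)\,\dcut(W,W').
\]
\end{lemma}

\begin{proof}
Put $W$ and $W'$ on a common space and replace one edge at a time. The term for
the edge $uv$ is $\iint(W-W')R$, where $R(x_u,x_v)$ is a product of one factor
for each component $Q$ of $F-\{u,v\}$.

If $Q$ is joined to only one of $u,v$, its factor is a $[0,1]$-valued function
of one variable. Otherwise it is an inner product
$\langle f_{x_u},g_{x_v}\rangle$ in $L^2(S^Q)$. Here $f_{x_u}$ is the product of
the factors for the edges from $u$ to $Q$, times the square root of the product
for the edges inside $Q$, and $g_{x_v}$ is defined likewise. Both have norm at
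most 1, by integrating along a spanning tree.

Taking tensor products, $R$ is itself an inner product of vectors of norm at
most 1. Grothendieck's inequality, whose constant is less than 2 \cite{Pisier},
gives $|\iint(W-W')R|\le8\nm{W-W'}_\square$.
\end{proof}

\begin{lemma}\label{Luniq}
If $W,W'\in\cW$ and $\hom(F,W)=\hom(F,W')$ for all $F\in\cF$, then $W\cong W'$.
\end{lemma}

\begin{proof}
Let $N=\nm W$. Choose $x_1,\dots,x_k$ independently with law $D\mu/N$, and join
them with probabilities $W(x_i,x_j)$. For a graph $F$ on $[k]$,
\[
\E\prod_iD(x_i)^{j_i}\prod_{uv\in E(F)}W(x_u,x_v)=N^{-k}\hom(F',W),
\]
where $F'$ is $F$ with $j_i+1$ leaves attached to each $i$. As $D$ is bounded
and $\hom$ is multiplicative over components, the numbers $\hom(F,W)$,
$F\in\cF$, determine the joint law of the graph and the marks $D(x_i)$.

Let $k$ be Poisson with mean $tN/\theta$, and keep $x_i$ with probability
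$\one\{D(x_i)\ge\theta\}\,\theta/D(x_i)$. This produces the sample at time $t$
from the restriction of $W$ to $\{D\ge\theta\}$. Letting $\theta\to0$, we see
that $G_t(W)$ and $G_t(W')$ have the same law for every $t>0$. This implies
$W\cong W'$ by \cite[Theorem 5.10]{Janson}.
\end{proof}

\begin{lemma}\label{Lstable}
Let $W,W'\in\cW$ and $0<\eps\le1$.
\begin{enumerate}
\item If $W$ is $(\eps,M)$-hyperfinite, then so is $W^{\oplus m}$. If
$W^{\oplus m}$ is $(\eps,M)$-hyperfinite, then $W$ is $(3\eps,3M)$-hyperfinite.
\item If $W'$ is $(\eps,M)$-hyperfinite and $\dcut(W,W')<\eps\nm W$, then $W$ is
$(7\eps,2M)$-hyperfinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The first claim is clear. For the second, restrict the $p_i$ to a random
copy and use Markov's inequality twice.

(ii): Couple the graphons so that $\nm{W-W'}_\square<\eps\nm W$, and let $U_i$
be the sets for $W'$. If $f=\sum_i\pm\one_{U_i}$ with independent random signs,
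then
\[
\Bigl|\sum_i\int_{U_i\times U_i}(W-W')\Bigr|
=\Bigl|\E\iint(W-W')f(x)f(y)\Bigr|\le4\eps\nm W .
\]
Also $|\nm W-\nm{W'}|\le\eps\nm W$. Hence the uncovered mass of $W$ is at most
$\eps\nm{W'}+5\eps\nm W\le7\eps\nm W$.
\end{proof}

\begin{lemma}\label{Lsample}
For all $\eps$ and $M$ there is $t_0$ such that if $W\in\cW$ is
$(\eps,M)$-hyperfinite, $\nm W\ge1$ and $t\ge t_0$, then
$\E\dcut(W,W_{G_t(W),t})\le3\eps\nm W$.
\end{lemma}

\begin{proof}
By merging sets of measure at most $M/2$, we may assume that there are at most
$3\nm W$ sets $U_i$. Deleting the uncovered edges costs at most $\eps\nm W$ in
$W$, and the same on average in the sample.

Extend the restriction of $W$ to $U_i$ trivially to a space of measure $M$. Its
sample has a Poisson number $K$ of points, with mean $tM$. The second sampling
lemma \cite[Lemma 10.16]{Lovasz} says that, on a probability space, the expected
cut distance from a $[0,1]$-valued graphon to its $k$-point sample tends to 0 as
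$k\to\infty$, uniformly in the graphon. This applies if each point is given
measure $M/K$. Changing that measure to $1/t$ costs at most $|M^2-K^2/t^2|$. So
each $U_i$ contributes $o(1)$ on average as $t\to\infty$, uniformly, and we sum
over $i$.
\end{proof}

\section{The inverse counting lemma}\label{Sinv}

\begin{theorem}\label{Tinv}
Let $(W_n)$ be a hyperfinite sequence in $\cW$, and let $W_n'\in\cW$ satisfy
\begin{equation}\label{close}
\hom(F,W_n)-\hom(F,W_n')=o(\nm{W_n})\qquad\text{for every }F\in\cF.
\end{equation}
Then $(W_n')$ is hyperfinite, and $\dcut(W_n,W_n')=o(\nm{W_n})$.
\end{theorem}

We compare the samples, which have bounded average degree. The following result
is due to Newman and Sohler \cite{NS}; we use it as stated in
\cite[Theorem 5]{Elek}.

\begin{proposition}\label{PNS}
Let $\mathcal P$ be a hyperfinite family of graphs with degrees at most
$\Delta$, and let $\delta>0$. Then there are $r$ and $\eta>0$ with the following
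property. Let $H\in\mathcal P$, and let $H'$ have degrees at most $\Delta$ and
$v(H')=v(H)$. If the laws of the $r$-ball around a uniformly random vertex in
$H$ and in $H'$ differ by at most $\eta$ in total variation, then
$\edit(H,H')\le\delta v(H)$.
\end{proposition}

\begin{lemma}\label{Ledit}
Under the assumptions of Theorem~\ref{Tinv}, suppose that
$N_n:=\nm{W_n}\to\infty$. Then, for each fixed $t\ge1$,
$\edit(G_t(W_n),G_t(W_n'))/N_n\to0$ in probability.
\end{lemma}

\begin{proof}
Let $r\ge1$, and let $B\in\cF$ be rooted, with radius at most $r$. Let $Z(G)$ be
the number of vertices of $G$ whose $r$-ball is isomorphic to $B$. Then
$|\operatorname{Aut}B|\,Z=\sum_\varphi\one\{X_\varphi=0\}$. Here $\varphi$ runs
over the induced embeddings of $B$, and $X_\varphi$ counts the vertices outside
the image that are adjacent to the image of a vertex at distance less than $r$
from the root. By the Bonferroni inequalities,
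\[
\Bigl|\one\{X_\varphi=0\}-\sum_{j<l}(-1)^j\binom{X_\varphi}j\Bigr|
\le\binom{X_\varphi}l .
\]
Each sum $\sum_\varphi\binom{X_\varphi}j$ is a fixed linear combination of
counts $\inj(F,G)$ with $F\in\cF$. For $G=G_t(W)$,
\[
\E\sum_\varphi\binom{X_\varphi}l\le t^{v(B)}\frac{(t\,v(B))^l}{l!}\nm W .
\]
Using \eqref{mom} and \eqref{close}, and then letting $l\to\infty$, we find that
\begin{equation}\label{balls}
\bigl(Z(G_t(W_n))-Z(G_t(W_n'))\bigr)/N_n\to0\qquad\text{in probability}.
\end{equation}
The expected number of paths of length at most $r$ is $O(N_n)$. So the expected
number of vertices whose $r$-ball has more than $b$ vertices is $O(N_n/b)$, and
\eqref{balls} also holds for the sum over $B$ of the absolute differences.

Fix $\delta>0$. In both samples, delete the edges at vertices of degree greater
than $\Delta$. If $\Delta$ is large, then with probability at least $1-\delta$
we delete at most $\delta N_n$ edges. Add isolated vertices to get graphs $H_n$
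and $H_n'$ on $\nu_n=\lceil2t^2N_n\rceil$ vertices. By \eqref{mom}, this is
possible with probability $1-o(1)$. An $r$-ball after the deletion is determined
by the $(r+1)$-ball before it. Hence, for each $r$, the total variation distance
between the ball statistics of $H_n$ and $H_n'$ tends to 0 in probability.

Finally, every $W_n$ is $(4^{-j},M_j)$-hyperfinite for some $M_j$. Delete from
$G_t(W_n)$ the uncovered edges, and the edges in sets $U_i$ that contain more
than $K_j$ points. If $K_j$ is large, the expected number deleted is at most
$4^{-j}\nu_n$. So, with probability at least $1-\delta$, for every $j\ge1$ we
can split $H_n$ into components of size at most $K_j$ by deleting
$2^{-j}\nu_n/\delta$ edges. This places $H_n$ in a fixed hyperfinite family.
Apply Proposition~\ref{PNS}, and let $\delta\to0$.
\end{proof}

The next lemma lifts a partition from a sample back to the graphon. The
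partition may depend on the sample in any way.

\begin{lemma}\label{Llift}
Let $W\in\cW$ with $N:=\nm W\ge1$, let $M,t\ge1$, and let $\eps>0$ and
$0<\theta<1$. Suppose that, with probability at least $1/2$, the graph $G_t(W)$
has disjoint vertex sets $B_j$ with $|B_j|\le Mt$ and $\sum_j|B_j|\le MtN$, such
that at most $\eps t^2N$ edges do not lie inside any $B_j$. Then $W$ is
$(\eps',M/\theta)$-hyperfinite, where
\[
\eps'=C\theta^{-2}\Bigl(\sqrt\eps+\frac M{\sqrt t}\Bigr)
+\frac2N\int_{D<2\theta}D
\]
and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $X$ be the Poisson process. In this proof a \emph{path} is an ordered path
with three edges. Let $P$ be the number of paths, $P_e$ the number containing
the edge $e$, and $t^2Q(x,x')$ the number from $x$ to $x'$. Define
\begin{gather*}
W_3(x,x'):=\iint W(x,y)W(y,y')W(y',x')\,d\mu(y)\,d\mu(y'),\\
g(y):=t^{-1}\sum_{x\in X}W(x,y),\qquad
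\Theta:=\iint W(y,y')D(y)D(y').
\end{gather*}
We have the five estimates
\begin{gather*}
\E|P-t^4\Theta|\le Ct^{7/2}N,\qquad \E\sum_eP_e^2\le Ct^6N,\\
\E\sum_{x\ne x'\in X}\bigl(Q(x,x')-W_3(x,x')\bigr)^2\le CtN,\\
\E\iint W(y,y')\,|g(y)g(y')-D(y)D(y')|\le CN/\sqrt t,\\
\E\int_{g<\theta,\ D\ge2\theta}D\le N/(t\theta^2).
\end{gather*}
The first two follow from \eqref{mom}. For the third, given $x$ and $x'$, the
mean of $Q$ is $W_3$. Its variance comes from pairs of paths that share an
internal vertex. Their union is connected and has at most five vertices, so the
total is at most $t^{-4}\cdot Ct^5N$. The last two hold because
$\E g(y)=D(y)\le1$ and $\operatorname{Var}g(y)\le1/t$.

By Markov's inequality, we can fix a realisation that has the sets $B_j$ and
satisfies all five bounds with an extra factor 20. By Cauchy--Schwarz, at most
$C\sqrt\eps\,t^4N$ paths use an edge that is not inside any $B_j$. Each other
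path lies inside one $B_j$. Therefore
\[
t^{-2}\sum_j\sum_{x\ne x'\in B_j}Q(x,x')\ge\Theta-C(\sqrt\eps+t^{-1/2})N .
\]
The sum has at most $M^2t^2N$ terms. By Cauchy--Schwarz again, replacing $Q$ by
$W_3$ changes the left side by at most $CMN/\sqrt t$. Put
$g_j(y):=t^{-1}\sum_{x\in B_j}W(x,y)$. Then
$\iint Wg_j(y)g_j(y')=t^{-2}\sum_{x,x'\in B_j}W_3(x,x')$, and so
\begin{equation}\label{gj}
\iint W(y,y')\Bigl(g(y)g(y')-\sum_jg_j(y)g_j(y')\Bigr)
\le C\Bigl(\sqrt\eps+\frac M{\sqrt t}\Bigr)N .
\end{equation}
The integrand is non-negative, since $\sum_jg_j\le g$.

Let $p_j:=g_j/g$ on $\{g\ge\theta\}$ and $p_j:=0$ elsewhere. Then
$\int p_j\le|B_j|/(t\theta)$, which gives the two size conditions. The uncovered
mass is at most $2\int_{g<\theta}D$ plus $\theta^{-2}$ times the left side of
\eqref{gj}. The fifth estimate completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tinv}]
Let $N_n=\nm{W_n}$. By \eqref{close} for an edge, $\nm{W_n'}\sim N_n$.

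\emph{Step 1: $(W_n')$ is hyperfinite.}
By Lemma~\ref{Lstable}(i) we may replace both graphons by $n$ copies, and thus
assume $N_n\to\infty$. Let $\eps_0>0$. The moments of $D$ under $D\mu/\nm W$ are
the densities $\tau$ of stars. Since $(W_n)$ has no dust, \eqref{close} and the
Weierstrass theorem give $\theta$ such that
$\int_{D<2\theta}D\le\eps_0\nm{W_n'}$ holds for $W_n'$ when $n$ is large.

Next choose $\eps$ so small that $\theta^{-2}\sqrt\eps$ is much less than
$\eps_0$. Choose $M\ge1$ such that all $W_n$ are $(\eps,M)$-hyperfinite, and
then choose $t$ large. In $G_t(W_n)$, let $B_i$ be the set of vertices in $U_i$,
discarding it if $|B_i|>2Mt$. The expected number of edges not inside any $B_i$
is at most $\eps t^2N_n$, and $\sum_i|B_i|\le2MtN_n$ with probability $1-o(1)$.

By Markov's inequality and Lemma~\ref{Ledit}, for large $n$ the graphon $W_n'$
satisfies the assumption of Lemma~\ref{Llift} with parameters $11\eps$ and $3M$.
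Hence it is $(3\eps_0,3M/\theta)$-hyperfinite. Finitely many $n$ do not matter.

It suffices to prove the second claim along subsequences where $N_n$ converges
in $(0,\infty]$.

\emph{Step 2: $N_n\to\infty$.}
Let $\eps>0$. By Step 1 and Lemma~\ref{Lsample}, there is $t$ such that both
$W_n$ and $W_n'$ are within expected distance $O(\eps N_n)$ of the graphons of
their samples. By Lemma~\ref{Ledit} and \eqref{edit}, these two graphons are at
distance $o(N_n)$ in probability. Hence $\dcut(W_n,W_n')=O(\eps N_n)$ for large
$n$.

\emph{Step 3: $N_n$ has a finite limit.}
Both sequences are uniformly bounded and have uniformly regular tails, so they
are relatively compact for $\dcut$; see \cite[Theorem 7.7]{Janson}. Take a
subsequence with $W_n\to W$ and $W_n'\to W'$. The limits lie in $\cW$, since the
conditions $0\le\int_{A\times B}W\le\mu(A)\min(\mu(B),1)$ are preserved by
convergence in cut norm. Lemmas \ref{Lcount} and \ref{Luniq} give $W\cong W'$.
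\end{proof}

\section{Compactness and ground states}\label{Smain}

We can now state the main result. The equivalence of (i) and (ii) is an analogue
per edge of Janson's characterisation of totally bounded sets
\cite[Theorem 7.3]{Janson}, with many dense pieces in place of one.

\begin{theorem}\label{Tmain}
Let $\cA\subseteq\cW$ with $\inf_{W\in\cA}\nm W>0$. Then the following are
equivalent.
\begin{enumerate}
\item $\cA$ is hyperfinite.
\item $\cA$ is totally bounded for $\dbar$.
\item For every $\eps>0$ there are $k$ and $\eta>0$ such that if $W\in\cA$,
$W'\in\cW$ and
\[
|\hom(F,W)-\hom(F,W')|\le\eta\nm W\qquad\text{for all }F\in\cF_k,
\]
then $\dcut(W,W')<\eps\nm W$.
\item $\cA$ has no dust, and for every model and every $\eps>0$ there are $k$
and $\eta>0$ such that if $Y,Y'$ are subgraphons of some $W\in\cA$ and
\[
|\hom(F,Y)-\hom(F,Y')|\le\eta\nm W\qquad\text{for all }F\in\cF_k,
\]
then $|\cE(Y)-\cE(Y')|\le\eps\nm W$.
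\end{enumerate}
\end{theorem}

The implication (iv)$\Rightarrow$(i) is contained in the following theorem,
whose proof is given in the next section.

\begin{theorem}\label{Tgap}
Suppose that $\cA\subseteq\cW$ has no dust and is not hyperfinite. Then there
are a model with four states, $\gamma>0$, graphons $W_n\in\cA$ and subgraphons
$Y_n,Y_n'$ of $W_n$ such that
\begin{gather*}
\hom(F,Y_n)-\hom(F,Y_n')=o(\nm{W_n})\quad\text{for every }F\in\cF,\\
\cE(Y_n)-\cE(Y_n')\ge\gamma\nm{W_n}.
\end{gather*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
(i)$\Rightarrow$(iii): Counter examples with $k=n$ and $\eta=1/n$ would
contradict Theorem~\ref{Tinv}.

(iii)$\Rightarrow$(i): Suppose that $W_n\in\cA$ is not
$(7\eps,n)$-hyperfinite. We may assume that every $\tau(F,W_n)$ converges and
that $\nm{W_n}$ converges in $(0,\infty]$. Take $k,\eta$ from (iii) and fix a
large $m$. Let $W'$ be $W_m$ if the norms have a finite limit, and
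$\lfloor\nm{W_n}/\nm{W_m}\rfloor$ copies of $W_m$ otherwise. For large $n$,
(iii) applies to $W_n$ and $W'$. Now $W_m$ is $(\eps,M)$-hyperfinite for some
$M$, so $W_n$ is $(7\eps,2M)$-hyperfinite by Lemma~\ref{Lstable}. This is a
contradiction.

(i)$\Rightarrow$(ii): The set of all multiples of members of $\cA$ is
hyperfinite, so it satisfies (iii). Hence $\dbar(W,W')\le\eps$ for $W,W'\in\cA$
whose densities $\tau(F,\cdot)$ differ by at most $\eta/2$ on $\cF_k$. The cube
$[0,1]^{\cF_k}$ is totally bounded.

(ii)$\Rightarrow$(i): Take a finite $\eps/2$-net in $\cA$, and $M$ such that its
members are $(\eps,M)$-hyperfinite. By Lemma~\ref{Lstable}, each $W\in\cA$ has a
$(7\eps,2M)$-hyperfinite multiple, and is thus $(21\eps,6M)$-hyperfinite.

(i)$\Rightarrow$(iv): We have seen that $\cA$ has no dust. For $\delta>0$, the
subgraphons $Y$ of members $W$ of $\cA$ with $\nm Y\ge\delta\nm W$ form a
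hyperfinite set, so (iii) applies to them. If $\nm Y<\delta\nm W$ and
$\eta\le\delta$, then trivially $\dcut(Y,Y')\le3\delta\nm W$. In both cases the
claim follows from \eqref{lip}, for small $\delta$.

(iv)$\Rightarrow$(i): By Theorem~\ref{Tgap}.
\end{proof}

\begin{corollary}\label{Cconv}
A hyperfinite sequence $(W_n)$ is Cauchy for $\dbar$ if and only if
$\tau(F,W_n)$ converges for every $F\in\cF$. In that case $\cE(W_n)/\nm{W_n}$
converges for every model.
\end{corollary}

\begin{proof}
The ``if'' part was shown in the proof of (i)$\Rightarrow$(ii). For the rest,
apply Lemma~\ref{Lcount} and \eqref{lip} to multiples.
\end{proof}

\begin{remark}
The number $\tau(F,W_{G,d})$ is the success probability of an experiment with a
bounded number of queries. Pick a uniformly random oriented edge. Extend it
along a spanning tree of $F$ by asking for the $i$th neighbour, with $i$ uniform
in $[d]$, and then check the remaining edges. Consequently, on a hyperfinite
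class, every ground state energy per edge (for example the maximum cut) can be
estimated with a number of queries independent of $G$ and $d$.

Conversely, for $W_n=W_{G,d}$, the subgraphons in Theorem~\ref{Tgap} are limits
in $\dcut$ of subgraphs of blow-ups of $G$, obtained by keeping edges at random.
So (iv) for graphs need only be tested on such subgraphs.
\end{remark}

\begin{example}[geometric graphs]
Fix $p$ and $c>0$. Consider graphs on finite subsets of $\mathbb R^p$ in which
two points are joined when their distance is at most 1. Let $d$ be the maximum
degree, and assume that the average degree is at least $cd$. A randomly shifted
grid of side $L$ cuts an edge with probability at most $p/L$. Each cell is a
union of $O_{p,L}(1)$ cliques, and so has $O_{p,L}(d)$ vertices. The class is
therefore hyperfinite. Theorem~\ref{Tmain} applies to all of it at once, from
bounded degrees to dense graphs.
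\end{example}

\begin{example}[subgraphons are needed in (iv)]
Let $W_n=1/n$ on $[0,n]^2$. The sequence has no dust and is not hyperfinite. Yet
for every model, $\cE(W_n)/\nm{W_n}$ does not depend on $n$.
\end{example}

\begin{example}[dust must be excluded in (iv)]
Let $W_n$ consist of $n^2$ disjoint complete bipartite graphons with both sides
of measure $1/n$. Then $\nm{W_n}=2$ and $D=1/n$, so the sequence is not
hyperfinite. Fix a model. For large $n$ it never pays to use a state with
$h_i>0$. Every subgraphon $Y$ is bipartite, so
$\cE(Y)=\nm Y\max\{J_{ij}:h_i=h_j=0\}$. Hence the second half of (iv) holds.
\end{example}

\begin{remark}
Our proofs give no explicit bounds for $k$ and $\eta$. Moreover, the
normalisation by one degree bound treats the edges at vertices of much smaller
degree as dust. We do not know a corresponding characterisation for graphs in
which adjacent vertices typically have degrees of different orders, and we leave
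this as an open problem.
\end{remark}

\section{Proof of Theorem \ref{Tgap}}\label{Sgap}

There are $\eps>0$ and $W_n\in\cA$ such that $W_n$ is not
$(3\eps,n)$-hyperfinite. We write $W=W_n$ and $N=\nm{W_n}$, take $n$ large, and
pass to subsequences when needed. Constants are independent of $n$.

\subsection{Reduction to signed lifts}
Since there is no dust, there is a constant $\theta$ such that restricting $W$
to $\{D\ge\theta\}$ loses mass at most $\eps N$. This set has measure at most
$N/\theta$, and we may assume it atomless. Partition it into finitely many steps
of equal measure $\alpha\le1/n$. Average $W$ over products of steps, and put 0
on the diagonal ones. For a suitable partition, the resulting $w\in\cW$ is
within $N/n$ of the restriction in $L^1$.

We regard $w$ as a matrix on the set $I$ of steps, each of measure $\alpha$.
Then $\mu(I)\le N/\theta$, and
\begin{equation}\label{nonhyp}
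\begin{gathered}
\text{any disjoint subsets of $I$, each of measure at most $n$,}\\
\text{leave uncovered mass more than $\eps N$.}
\end{gathered}
\end{equation}

A \emph{lift} of multiplicity $R$ is a symmetric matrix $U$ on a finite set $T$,
together with a map $p:T\to I$ whose fibres have at most $R$ points, such that
$0\le U(x,y)\le w(px,py)$. Each point of $T$ has measure $\alpha$, so
$D_U\le R$. We also view $U$ as a graph with edge weights $\alpha^2U(x,y)$.

A \emph{signing} $s$ of a weighted graph gives each edge a sign $\pm1$. An
assignment $\sigma$ of signs to the vertices \emph{violates} the edge $xy$ if
$\sigma_x\sigma_y\ne s_{xy}$. The \emph{frustration} $\fr(s)$ is the least total
weight of violated edges, and $s$ is \emph{balanced} if $\fr(s)=0$. Every graph
on $\nu$ vertices with edge weights $\omega_e$ has a signing with
\begin{equation}\label{rand}
\fr(s)\ge\frac12\Bigl(\sum_e\omega_e-\Bigl(2\nu\sum_e\omega_e^2\Bigr)^{1/2}\Bigr).
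\end{equation}
Indeed, for random signs, $\sum_{xy}\omega_{xy}s_{xy}\sigma_x\sigma_y$ is
sub-Gaussian for each $\sigma$. The expected maximum over the $2^\nu$
assignments is thus at most $(2\nu\log2\sum_e\omega_e^2)^{1/2}$.

Given a signing of $U$ and $F\in\cF$, let $z(F)$ be the part of the integral
$\hom(F,U)$ that comes from maps $V(F)\to T$ along which the signing pulls back
to an unbalanced signing of $F$.

\begin{proposition}\label{Psigned}
There are constants $R$ and $c,\gamma_0>0$ and, along a subsequence, lifts $U$
of multiplicity $R$ with signings $s$, such that $D_U\ge c$ everywhere,
$\fr(s)\ge\gamma_0N$, and $z(F)=o(N)$ for every $F\in\cF$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tgap}, given Proposition~\ref{Psigned}]
Let $\kappa=1/(4R)$ and $\lambda=c/(4R)$, and define
\[
(A_{ij})=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
(\lambda_{ij})=\begin{pmatrix}1&\lambda\\\lambda&\lambda\end{pmatrix}.
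\]
Give each point of $T\times\{1,2\}\times\{\pm1\}$ measure $\kappa\alpha$, and
put
\[
Y_s\bigl((x,i,\xi),(y,j,\xi')\bigr)
:=\lambda_{ij}\,U(x,y)\,\one\{\xi\xi'=s_{xy}A_{ij}\}.
\]
Let $Y_+$ be the same with all signs $s_{xy}$ equal to $+1$. We split each step
of $I$ into $4R$ equal parts, and regard both as graphons bounded by $w$.

\emph{Densities.} Fix a map $V(F)\to T$ along which $s$ is balanced, and fix the
coordinates $i$. Multiplying the coordinates $\xi$ by an assignment with no
violated edges shows that the contributions to $\hom(F,Y_s)$ and $\hom(F,Y_+)$
agree. Hence
\[
|\hom(F,Y_s)-\hom(F,Y_+)|\le(4\kappa)^{v(F)}z(F)=o(N).
\]

\emph{The model.} Call $i$ the \emph{type} of $(x,i,\xi)$. The two graphons have
the same degree function $D$. It is at least $\kappa c$ on type 1 and at most
$\kappa c/2$ on type 2. Let $\theta_0=3\kappa c/4$ and $\Lambda=8/(\kappa c)$.
The states are the pairs $(i,\rho)\in\{1,2\}\times\{\pm1\}$, and
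\begin{align*}
J_{(i,\rho),(j,\rho')}&:=\tfrac\Lambda2\bigl(\one\{i=1\}+\one\{j=1\}\bigr)
-\one\{\rho\rho'\ne A_{ij}\},\\
h_{(i,\rho)}&:=\Lambda\theta_0\one\{i=1\}.
\end{align*}
The matrices have zero diagonal, so in computing $\cE$ it suffices to give each
point a single state, consisting of a declared type and a spin $\rho$. The value
of such an assignment is $\Lambda\int(D-\theta_0)$, taken over the points
declared to be of type 1, minus the mass of the \emph{bad} edges, those with
$\rho\rho'\ne A_{ij}$. Let $E_0:=\Lambda\int(D-\theta_0)_+$. Declaring the true
types and taking $\rho=\xi$ shows that $\cE(Y_+)=E_0$.

Now consider $Y_s$. If the types are declared wrongly on a set of measure $m$,
then the first term is at most $E_0-2m$. Correcting them changes the bad mass by
at most $2m$. So we may assume that all types are true.

For an edge $xy$ of $U$, the edges of $Y_s$ between the four points over $x$ and
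the four points over $y$ form an 8-cycle, because $\prod_{i,j}A_{ij}=-1$. The
spins $\rho(x,i,\xi)=\xi$ and $\rho(y,j,\xi')=s_{xy}\xi'$ make none of them bad.
By connectedness, the only other such choice is the negative one. So if
$\sigma_x:=\rho(x,1,+1)$ violates $xy$, then one of these eight edges is bad.
It follows that $\cE(Y_s)\le E_0-\kappa^2\lambda\gamma_0N$.

Finally, multiply $Y_+$ and $Y_s$ by $\min(1,W/w)$ where $w>0$. This gives
subgraphons of $W$ and changes each by at most $N/n$ in $L^1$. By
Lemma~\ref{Lcount} and \eqref{lip}, densities and energies change by $o(N)$.
\end{proof}

\subsection{Extracting connected pieces}
Fix $L\ge1$, and write $e(A,B)$ for the integral over $A\times B$ of the current
matrix, initially $w$. As long as some set $C$ has $\mu(C)\le L$ and
$e(C,C)\ge1/L$, choose a non-empty $C'\subseteq C$ maximising
$e(C',C')/\mu(C')^{3/2}$. Call $C'$ a \emph{piece}, record the restriction of
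the current matrix to $C'\times C'$, and replace that restriction by zero. We
obtain pieces $C_1,\dots,C_\nu$ with matrices $u_1,\dots,u_\nu$, and a remainder
$r=w-\sum_iu_i$.

\begin{lemma}\label{Lpieces}
Let $\beta:=L^{-5}/6$.
\begin{enumerate}
\item $L^{-5}\le\mu(C_i)\le L$, and if $C_i=A\cup B$ is a partition, then
\[
\int_{A\times B}u_i\ge\beta\min(\mu(A),\mu(B)).
\]
\item $u_i$ has degree at least $\beta$ at each point of $C_i$. Hence each point
lies in at most $1/\beta$ pieces, and $\nu\le L^5N/(\beta\theta)$.
\item If $F\in\cF$ contains a cycle, then $\hom(F,r)\le5N/(\theta L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The maximal ratio $\psi$ is at least $L^{-5/2}$, and at most
$\mu(C_i)^{1/2}$ since $w\le1$. This gives the bounds on $\mu(C_i)$. If
$a=\mu(A)\le b=\mu(B)$, then by maximality
\[
2e(A,B)\ge\psi\bigl((a+b)^{3/2}-a^{3/2}-b^{3/2}\bigr)\ge\tfrac12\psi ab^{1/2},
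\]
and $b\ge L^{-5}/2$.

(ii): A piece has at least two points, since the diagonal of $w$ is zero. Apply
(i) with $A$ a single point, and recall that $D_w\le1$.

(iii): Let $\mathcal K$ be the set of $f:I\to[0,1]$ with $\int f\le1$. The
integral operator $r$ maps $\mathcal K$ to itself. For $f,g\in\mathcal K$, the
set $C$ where $\max(f,g)\ge2/L$ has measure at most $L$. Since the procedure has
stopped, $\langle f,rg\rangle\le\int_{C\times C}r+4/L\le5/L$. With
$r_x=r(x,\cdot)\in\mathcal K$, a cycle of length $\ell\ge3$ therefore has
homomorphism integral
$\int\langle r_x,r^{\ell-2}r_x\rangle\,d\mu(x)\le5\mu(I)/L$. This bounds
$\hom(F,r)$ for every connected $F$ containing that cycle.
\end{proof}

\subsection{Gluing pieces along a graph}
Let $L$ be a constant. A \emph{template} of multiplicity $R_0$ is a simple graph
$\Gamma$ with a map $\pi:V(\Gamma)\to[\nu]$ whose fibres have at most $R_0$
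points. An edge $e=ab$ gets the weight
$\omega_e:=\mu(C_{\pi(a)}\cap C_{\pi(b)})$.

\begin{lemma}\label{Lglue}
There are $R$ and $c_1>0$, depending only on $L$ and $R_0$, such that every
template with a signing $s_\Gamma$ gives a lift $U$ of multiplicity $R$ with a
signing $s$, where $D_U\ge\beta$, $\fr(s)\ge c_1\fr(s_\Gamma)$, and
\[
z(F)\le(kR)^k\sum_{O}\prod_{e\in O}\omega_e\qquad\text{for }F\in\cF_k .
\]
The sum is over the cycles $O$ in $\Gamma$ of length at most $k$.
\end{lemma}

\begin{proof}
For each vertex $a$ take a \emph{layer}, consisting of points $(x,a)$ with
$x\in C_{\pi(a)}$. For each edge $e=ab$ take \emph{connectors} $(x,e)$ with
$x\in C_{\pi(a)}\cap C_{\pi(b)}$. Whenever the points exist and $a$ is an end of
$e$, let
\[
U\bigl((x,a),(y,a)\bigr)=U\bigl((x,e),(y,a)\bigr)=u_{\pi(a)}(x,y).
\]
Extend $U$ by symmetry, and by zero elsewhere. Each $x\in I$ occurs in at most
$R_1=R_0/\beta$ layers, so we may take $R=\lceil R_1+R_1^2\rceil$. By
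Lemma~\ref{Lpieces}(ii), $D_U\ge\beta$. For each $e$, choose one end, and give
the sign $s_\Gamma(e)$ to the edges from the connectors of $e$ to the layer of
that end. All other edges are positive.

Consider an assignment $\sigma$ on $U$ with violated weight $Z$. Let $\sigma_a$
be the majority sign in layer $a$, and $m_a$ the measure of the minority. By
Lemma~\ref{Lpieces}(i), $Z\ge\beta\sum_am_a$. Suppose that $(\sigma_a)$ violates
$e=ab$. Then each connector of $e$ is in conflict with the majority of one of
the two layers, so its violated edges have total degree at least
$\beta-m_a-m_b$. Since $\sum_{e\ni a}\omega_e\le LR_1$, we get
\[
Z\ge\beta\fr(s_\Gamma)-LR_1\sum_am_a\ge\beta\fr(s_\Gamma)-(LR_1/\beta)Z .
\]
This proves the bound on $\fr(s)$.

Now map $F$ into $U$, and consider the edges of $\Gamma$ whose connectors are
hit. If they form a forest, then $s_\Gamma$ is balanced on it, and so the
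pull-back of $s$ is balanced. Otherwise they contain a cycle $O$ of length
$\ell\le k$, and $\ell$ distinct vertices of $F$ go to connectors of its
respective edges. There are at most $k^\ell$ choices of these vertices.
Integrate out the others along a spanning forest rooted at them, using
$D_U\le R$. This leaves at most $R^k\prod_{e\in O}\omega_e$.
\end{proof}

\subsection{Proof of Proposition \ref{Psigned}}
We distinguish three cases. In the first, many edges lie in no piece. In the
second, many overlaps between pieces are thin. In the third, the thick overlaps
contain an expander.

\smallskip\noindent
\emph{Case 1: for every $L$, $\nm r>\eps N/2$ for infinitely many $n$.}
Choose a subsequence and $L=L_n\to\infty$ with $\nm r>\eps N/2$. Delete from
$r$, one at a time, points of degree less than $c=\eps\theta/8$. This loses mass
at most $2c\mu(I)\le\eps N/4$. Let $U$ be what remains. Then $z(F)=0$ for trees,
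and $z(F)=o(N)$ for all other $F$ by Lemma~\ref{Lpieces}(iii), whatever the
signing.

The edge weights of $U$ sum to at least $\eps N/8$. Their squares sum to at most
$\alpha^2N$, and there are at most $N/(\theta\alpha)$ vertices. As $\alpha\to0$,
\eqref{rand} gives a signing with $\fr(s)\ge\eps N/20$.

\smallskip
If Case 1 does not occur, fix $L$ such that $\nm r\le\eps N/2$ for all large
$n$. Then $\nu=O(N)$. Define the \emph{overlap graph} on $[\nu]$ by the weights
$\omega_{ij}=\mu(C_i\cap C_j)$, $i\ne j$. Its weighted degrees are at most
$L/\beta$. Let $K=\lfloor n/L\rfloor$. We claim that
\begin{equation}\label{overlap}
\begin{gathered}
\text{every partition of $[\nu]$ into classes of size at most $K$}\\
\text{cuts edges of total weight at least $\eps N/8$.}
\end{gathered}
\end{equation}
To see this, assign each $x\in\bigcup_iC_i$ to the class of the first piece
containing it. This gives disjoint sets of measure at most $n$. An edge of $u_j$
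is covered unless one of its ends also lies in a piece from another class. So
the uncovered mass is at most $\nm r$ plus four times the weight cut, and
\eqref{overlap} follows from \eqref{nonhyp}.

\smallskip\noindent
\emph{Case 2: for every $\delta>0$, the edges with $\omega_{ij}<\delta$ have
total weight more than $\eps N/16$ for infinitely many $n$.}
Choose a subsequence and $\delta=\delta_n\to0$ for which this holds. Let
$\Gamma$ consist of these edges, with $\pi$ the identity. Then
$\sum_e\omega_e^2=O(\delta N)$, so \eqref{rand} gives a signing with
$\fr(s_\Gamma)\ge\eps N/40$. The sum of $\prod_{e\in O}\omega_e$ over the cycles
of length $\ell$ is at most $\nu(L/\beta)^{\ell-1}\delta=o(N)$. Apply
Lemma~\ref{Lglue}.

\smallskip\noindent
\emph{Case 3: for some constant $\delta>0$, the edges with $\omega_{ij}<\delta$
have total weight at most $\eps N/16$ for all large $n$.}
The edges with $\omega_{ij}\ge\delta$ form a graph whose degrees are at most
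$\Delta=\lceil L/(\beta\delta)\rceil$. By \eqref{overlap}, every partition into
classes of size at most $K$ cuts at least $\eps N/(16L)$ of its edges.

Choose a constant $\eps_1\in(0,1)$ with $\eps_1\nu\le\eps N/(32L)$. Repeatedly
remove a non-empty set $B$ of at most $K$ vertices that has fewer than
$\eps_1|B|$ edges to the other remaining vertices. Let $H$ be the graph left at
the end. The removed sets and the single vertices of $H$ form a partition that
cuts at most $\eps_1\nu+\Delta v(H)$ edges. Hence
$v(H)\ge\eps N/(32L\Delta)$.

In $H$, each set $B$ of at most $K$ vertices has at least $\eps_1|B|$ boundary
edges. Let $f$ be supported on such a set. Summing over the level sets of $f^2$
and using Cauchy--Schwarz,
\[
\eps_1\sum_xf_x^2\le\sum_{xy\in E(H)}|f_x^2-f_y^2|
\le\Bigl(2\Delta\sum_xf_x^2\Bigr)^{1/2}
\Bigl(\sum_{xy\in E(H)}(f_x-f_y)^2\Bigr)^{1/2}.
\]
Let $P$ be the lazy random walk on $H$ that moves to each neighbour with
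probability $1/(2\Delta)$. The matrix $P$ is symmetric and positive
semidefinite. The last inequality gives
$\langle f,Pf\rangle\le\rho\langle f,f\rangle$ for such $f$, where
$\rho=1-\eps_1^2/(4\Delta^2)$. Consequently,
\begin{equation}\label{return}
P^j(x,x)\le\rho^j\quad\text{whenever balls of radius $j$ have at most $K$
vertices.}
\end{equation}

Fix $l$ with $16\rho^l\le1/4$. From each vertex of $H$ run eight independent
walks of length $l$, and join the two ends of each walk. This gives a multigraph
on $V(H)$ with $8v(H)$ edges. Since $K\to\infty$, there is $g=g_n\to\infty$ such
that \eqref{return} holds for $j\le lg$. The expected number of cycles of length
at most $g$, counting loops and double edges, is then at most
\[
\sum_{\ell=1}^g16^\ell\operatorname{tr}P^{l\ell}
\le v(H)\sum_{\ell\ge1}4^{-\ell}<v(H).
\]
Fix an outcome with fewer than $v(H)$ such cycles, and delete an edge from each.
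We get a simple graph $H^*$ with girth greater than $g$ and at least $7v(H)$
edges. By \eqref{rand} with unit weights, $H^*$ has a signing of frustration at
least $v(H)$.

Let $\Gamma$ be obtained from $H^*$ by replacing each edge by a path of length
$l$, and let $\pi$ map this path along the corresponding walk. Only walks that
start within distance $l$ of a vertex can visit it, so the multiplicity of $\pi$
is bounded by a constant. Each step of a walk either stays put or follows an
edge of $H$, so $\omega_e\ge\min(\delta,L^{-5})$ for every edge $e$ of $\Gamma$.

Put the sign of each edge of $H^*$ on one edge of its path, and make the other
edges positive. If an assignment violates an edge of $H^*$, then it violates an
edge of that path. Hence $\fr(s_\Gamma)\ge\min(\delta,L^{-5})\,v(H)$, which is
at least a positive constant times $N$. As $\Gamma$ has girth greater than $g$,
Lemma~\ref{Lglue} gives $z(F)=0$ for each $F$ and all large $n$. This completes
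the proof of Proposition~\ref{Psigned}, and thus of Theorems \ref{Tgap} and
\ref{Tmain}. \qed

\end{document}
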